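\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\otilde}{\widetilde{O}}
\newcommand{\spasm}{\mathsf{Spasm}}
\newcommand{\ghom}{\mathsf{Hom}}
\newcommand{\mtd}{\mathsf{mtd}}
\newcommand{\mtw}{\mathsf{mtw}}
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\cd}{\mathsf{cd}}
\DeclareMathOperator{\inj}{inj}

\title{Short Proofs for Counting Paths and Cycles in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of counting copies of a fixed pattern in a host graph with $m$ edges. Komarath, Kumar, Mishra, and Sethia proved that cycles on at most $11$ vertices can be counted in $\otilde(m^3)$ time and constant space, and paths on at most $10$ vertices in $\otilde(m^2)$ time. Their proofs rest on an inspection of several hundred graphs and on a forbidden induced minor theorem. We replace both by short arguments that count the edges left after deleting two adjacent vertices. The paper is self-contained and also proves their general bounds in terms of matched treedepth and matched treewidth.
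\end{abstract}

\section{Introduction}

Let $G$ be a fixed simple graph, the \emph{pattern}, and let $H$ be a simple graph with $n$ vertices and $m$ edges, the \emph{host}. We consider two ways of counting $G$ in $H$:
\begin{enumerate}
\item counting the \emph{copies} of $G$, which are the subgraphs of $H$ isomorphic to $G$;
\item counting the \emph{homomorphisms}, which are the maps $V(G)\to V(H)$ sending edges to edges.
\end{enumerate}
The first count is a linear combination of counts of the second kind, taken over the \emph{spasm} of $G$: the graphs obtained from $G$ by merging independent sets. Alon, Yuster, and Zwick~\cite{AYZ} used this for short cycles, and Curticapean, Dell, and Marx~\cite{CDM} developed it for all patterns. D\'iaz, Serna, and Thilikos~\cite{DST} showed how to count homomorphisms from a pattern of treewidth $t$ in $O(n^{t+1})$ time.

For sparse hosts one wants bounds in terms of $m$. Two adjacent pattern vertices have only $2m$ possible images, where two arbitrary vertices have $n^2$. Komarath, Kumar, Mishra, and Sethia~\cite{KKMS} built two parameters on this fact, the \emph{matched treedepth} $\mtd$ and the \emph{matched treewidth} $\mtw$. By bounding them on the spasms of $C_{10}$, $C_{11}$, and $P_{10}$, they obtained the algorithms for cycles and paths stated in the abstract. Bounding the parameters is the laborious step, and it is the step we simplify.

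As in~\cite{KKMS}, we use the unit-cost RAM, measure space in words excluding the input, and let $\otilde$ suppress polylogarithmic factors.

\subsection{Connection to join algorithms}

Counting homomorphisms is a special case of evaluating a sum-product query, and our two general algorithms are known in that setting. The constant-space algorithm is the pseudo-tree search of Freuder and Quinn~\cite{FQ}, with the rule from Generic Join~\cite{NRR} that one scans the shortest available list. Deeds, Merkl, Pichler, and Suciu~\cite[Theorem~3.6]{DMPS} analyze this combination using fractional edge covers. The polynomial-space algorithm is the dynamic program behind hypertree width~\cite{GLS}, whose relevance is already noted in a remark in~\cite{KKMS}. We need only elementary special cases, and we prove them in full.

\subsection{Our findings}

We prove the main results of~\cite{KKMS}, namely their two general algorithms and the applications to cycles and paths. Our contribution is the proof of the applications. Table~\ref{tab} shows what is replaced.

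\begin{table}[ht]
\centering\small
\begin{tabular}{llp{5.7cm}l}
Pattern & Time & Analysis of the spasm in~\cite{KKMS} & Here\\
\hline
$C_k$, $k\le 11$ & $\otilde(m^3)$ & Elimination trees for $501$ graphs & Lemma~\ref{lem:six}\\
$P_k$, $k\le10$; $C_k$, $k\le 9$ & $\otilde(m^2)$ & A characterization of partial $2$-trees with $\mtw\le3$, and decompositions of $18$ graphs filtered from more than $300$ & Lemmas~\ref{lem:blocks}--\ref{lem:apex}\\
\hline
\end{tabular}
\caption{The two applications. The first uses constant space.}\label{tab}
\end{table}

\paragraph{Constant space.}
We measure a root-to-leaf path of an elimination forest by the number of edges needed to cover it, in any order. We write $\cd(G)$ for the resulting \emph{cover depth} (Definition~\ref{def:params}).

\begin{restatable}{theorem}{thmdepth}\label{thm:depth}
If $\cd(G)\le d$, then the homomorphisms from $G$ to an $m$-edge host can be counted in $\otilde(m^d)$ time and constant space. In particular, this holds for $d=\lceil \mtd(G)/2\rceil$.
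\end{restatable}

Deleting two adjacent vertices lowers the cover depth by at most one. Apart from small trees and cycles, which are easy, one such deletion takes us from eleven edges to six, and a second from six to two. A graph with two edges consists of stars and has cover depth one. This gives the exponent three.

\begin{restatable}{theorem}{thmcycles}\label{thm:cycles}
For $k\le 11$, the copies of $C_k$ in an $m$-edge host can be counted in $\otilde(m^3)$ time and constant space.
\end{restatable}

\paragraph{Polynomial space.}
Measuring the bags of a tree decomposition in the same way gives the \emph{generalized hypertree width} $\ghw(G)$.

\begin{restatable}{theorem}{thmwidth}\label{thm:width}
If $\ghw(G)\le d$, then for an $m$-edge host $H$ one can build an arithmetic circuit for the homomorphism polynomial $\ghom_G[H]$, and count the homomorphisms from $G$ to $H$, in $\otilde(m^d)$ time. In particular, this holds for $d=\lceil(\mtw(G)+1)/2\rceil$.
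\end{restatable}

In a connected graph with at most five edges, all but at most two vertices lie on every cycle. We deduce that every block of every graph in the spasm of $P_{10}$ becomes a forest when two suitable adjacent vertices are deleted. This gives the exponent two.

\begin{restatable}{theorem}{thmpaths}\label{thm:paths}
The copies of $P_k$ for $k\le10$, and of $C_k$ for $k\le9$, in an $m$-edge host can be counted in $\otilde(m^2)$ time.
\end{restatable}

The same structure lowers the space for Theorem~\ref{thm:paths} from the $\otilde(m^2)$ of~\cite{KKMS} to $O(n)$ (Remark~\ref{rem:space}).

\paragraph{Arbitrary patterns.}
The proofs of the four theorems end with Section~\ref{sec:width}. Section~\ref{sec:all} is a supplement, which shows that only the number of edges of the pattern matters.

\begin{restatable}{theorem}{thmall}\label{thm:all}
The copies of a pattern $G$ in an $m$-edge host can be counted
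\begin{enumerate}
\item in $\otilde(m^3)$ time and constant space if $G$ has at most $11$ edges;
\item in $\otilde(m^2)$ time if $G$ has at most $9$ edges.
\end{enumerate}
\end{restatable}

\subsection{Related work}

Fixing a set of vertices that meets all cycles and then solving a forest is the cycle-cutset method of constraint processing~\cite{Dechter}. We claim no priority for the statement of Theorem~\ref{thm:all}. Komarath, Kumar, and Pareek~\cite{KKP} mention the eleven-edge bound in their study of degenerate hosts, and we recall both bounds being announced for a later version of~\cite{KKMS}, which we have not been able to consult. In Section~\ref{sec:all} we count $K_{3,3}$ with the degree ordering that Chiba and Nishizeki~\cite{CN} used for $4$-cycles. The corresponding bound of two on its submodular width appears in~\cite{FKZ}. The paper~\cite{KKMS} also contains structural theorems about $\mtd$ and $\mtw$ and algorithms for induced subgraphs, which we neither use nor reprove.

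\section{Preliminaries}

We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and $N(x)$ for the set of neighbors of $x$. Counting $P_1$ is trivial, and we assume throughout that patterns have no isolated vertices. Their subgraphs may have some. The \emph{blocks} of a pattern are its bridges and its maximal $2$-connected subgraphs. Every tree on $k$ vertices has a \emph{centroid}, a vertex whose deletion leaves components with at most $k/2$ vertices each.

Let $\hom(G,H)$ and $\inj(G,H)$ be the numbers of homomorphisms and of injective homomorphisms. The number of copies of $G$ is $\inj(G,H)/\inj(G,G)$. The \emph{homomorphism polynomial} is the following sum over all homomorphisms $\phi$:
\[
\ghom_G[H]=\sum_{\phi}\ \prod_{u\in V(G)}y_{\phi(u)}\prod_{uv\in E(G)}x_{\{\phi(u),\phi(v)\}}.
\]

\begin{definition}
For a partition $\pi$ of $V(G)$ into independent sets, the \emph{quotient} $G/\pi$ is the simple graph obtained by merging each part into one vertex. The set of all quotients is $\spasm(G)$.
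\end{definition}

Taking a quotient preserves connectivity and does not increase the number of edges. Grouping homomorphisms by their fibers gives $\hom(G,H)=\sum_\pi\inj(G/\pi,H)$. A quotient of a quotient is a quotient, so induction on $|V(G)|$ gives integers $\alpha_F$, independent of $H$, such that
\begin{equation}\label{eq:spasm}
\inj(G,H)=\hom(G,H)+\sum_{F\in\spasm(G)\setminus\{G\}}\alpha_F\hom(F,H).
\end{equation}

An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which one end of each edge of $G$ is an ancestor of the other. A \emph{branch} is the vertex set of a root-to-leaf path. A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree.

\begin{definition}\label{def:params}
The \emph{cost} of $S\subseteq V(G)$ is the least number of parts in a partition of $S$ into single vertices and edges of $G$. The \emph{cover depth} $\cd(G)$ is the least $d$ such that some elimination forest has all branches of cost at most $d$. Likewise, $\ghw(G)$ is the least $d$ such that some tree decomposition has all bags of cost at most $d$.
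\end{definition}

Passing to a subset does not increase the cost, and adding both ends of an edge increases it by at most one.

In~\cite{KKMS}, a bag or branch $S$ is \emph{matched} if it is covered by $\lceil |S|/2\rceil$ edges of $G[S]$. For a branch these edges must join consecutive vertices. The parameters $\mtd(G)$ and $\mtw(G)+1$ are the least possible sizes of a largest branch and of a largest bag, when all branches or all bags are matched. A matched set has cost at most $\lceil|S|/2\rceil$, so
\begin{equation}\label{eq:compare}
\cd(G)\le\lceil\mtd(G)/2\rceil,\qquad \ghw(G)\le\lceil(\mtw(G)+1)/2\rceil .
\end{equation}

\subsection{Representation of graphs}

We use the representation of~\cite{KKMS}: balanced search trees hold the non-isolated vertices of $H$ and the neighbors of each. An adjacency test takes $\otilde(1)$ time. So does one step of a scan of $V(H)$ or $N(x)$, and a scan needs constant space. Isolated host vertices play no role, so we assume there are none and $n\le 2m$. A vertex or an edge of $G$ then has at most $2m$ images, which gives the following.

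\begin{observation}\label{obs:list}
If $S$ has cost at most $d$, there are at most $(2m)^d$ homomorphisms from $G[S]$ to $H$, and they can be listed in $\otilde(m^d)$ time.
\end{observation}

Every integer we compute is polynomially bounded in $n$ and fits in $O(1)$ words.

\section{Cover depth}\label{sec:depth}

We begin with the general constant-space algorithm and then apply it to cycles.

\thmdepth*

\begin{proof}
Fix an elimination forest whose branches have cost at most $d$, and let $A_v$ be the set of proper ancestors of $v$. No edge of $G$ joins the subtrees of two siblings or of two roots. By induction from the leaves, Algorithm~\ref{alg} therefore returns the number of extensions of $\phi$ to a homomorphism on $A_v$ together with the subtree of $v$. The product of its values at the roots is $\hom(G,H)$. The recursion has constant depth and each call stores $O(1)$ words.

\begin{algorithm}[ht]
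\caption{$\textsc{Count}(v,\phi)$, where $\phi$ is a homomorphism from $G[A_v]$ to $H$}\label{alg}
\begin{algorithmic}[1]
\State Let $L$ point to a shortest list among $V(H)$ and the $N(\phi(u))$ with $u\in A_v$, $uv\in E(G)$.
\State $s\gets0$
\ForAll{$x\in L$ such that $\phi'=\phi\cup\{v\mapsto x\}$ is a homomorphism}
\State $s\gets s+\prod_{w\text{ child of }v}\textsc{Count}(w,\phi')$
\EndFor
\State \Return $s$
\end{algorithmic}
\end{algorithm}

We find $L$ by scanning the candidate lists in lockstep until one ends. A call thus takes $\otilde(|L|)$ time, apart from its recursive calls. Each pair $(v,\phi)$ is called at most once, so it suffices to prove $\sum_\phi|L|\le(2m)^d$ for each $v$.

Partition $A_v\cup\{v\}$ into at most $d$ vertices and edges. If $\{v\}$ is a part, there are at most $(2m)^{d-1}$ maps $\phi$, and $|L|\le n\le2m$. If $\{u,v\}$ is a part, there are at most $(2m)^{d-1}$ maps $\phi$ for each value $z=\phi(u)$, and they have $|L|\le\deg z$. Since $\sum_z\deg z=2m$, the bound holds in both cases. The last assertion follows from~\eqref{eq:compare}.
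\end{proof}

\subsection{Counting cycles}

Elimination forests for the components of a graph together form one for the whole graph. Placing two adjacent vertices, one below the other, above all the roots gives:

\begin{observation}\label{obs:delete}
If $uv\in E(G)$ and every component of $G-u-v$ has cover depth at most $d$, then $\cd(G)\le d+1$.
\end{observation}

A graph with at most two edges has cover depth at most one: its components are stars or single vertices, and we root each at its center.

\begin{lemma}\label{lem:six}
Trees with at most nine vertices, and graphs with at most six edges, have cover depth at most two.
\end{lemma}

\begin{proof}
For a tree, take a centroid $u$ as the root. Each component $K$ left by deleting $u$ has at most four vertices and contains a neighbor $v$ of $u$. Make $v$ a child of $u$. The forest $K-v$ has at most two edges, so we can put below $v$ an elimination forest of $K-v$ whose branches have cost one. Every branch now has cost at most two.

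Next let $G$ have at most six edges. We may assume that it is connected and, by the first part, that it contains a cycle. If $G$ is not itself a cycle, then some edge $uv$ of that cycle has an end of degree at least three, so at least four edges meet $\{u,v\}$. If $G=C_k$ with $k\le5$, take any edge $uv$. In both cases $G-u-v$ has at most two edges, and Observation~\ref{obs:delete} applies.

For $C_6$, with vertices $1,\dots,6$ in cyclic order, take the elimination tree with root-to-leaf paths $(1,4,2,3)$ and $(1,4,5,6)$. The first splits into the edges $12,34$ and the second into $45,61$.
\end{proof}

\thmcycles*

\begin{proof}
By~\eqref{eq:spasm} and Theorem~\ref{thm:depth}, it suffices to show that $\cd(F)\le3$ for all $F\in\spasm(C_k)$. By Observation~\ref{obs:delete}, we need an edge $uv$ such that Lemma~\ref{lem:six} applies to $F-u-v$.

If $F=C_k$, any edge leaves a path on at most nine vertices. Otherwise some vertex $u$ of $F$ is the image of two nonadjacent vertices of $C_k$. These meet four distinct edges of $C_k$, so $F-u$ has at most seven edges. If it has none, let $v$ be any neighbor of $u$. If it has an edge, then, as $F$ is connected, the component of $F-u$ containing that edge contains a neighbor $v$ of $u$. Deleting $v$ removes at least one more edge. Either way, $F-u-v$ has at most six edges.
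\end{proof}

\section{Generalized hypertree width}\label{sec:width}

Again we give the general algorithm first.

\thmwidth*

\begin{proof}
Root a tree decomposition whose bags $B_t$ have cost at most $d$. Assign each vertex and edge of $G$ to one node whose bag contains it. By Observation~\ref{obs:list}, we can list the set $\Phi_t$ of homomorphisms from $G[B_t]$ to $H$. For $\phi\in\Phi_t$, let $M_t(\phi)$ be the product of the variables $y_{\phi(u)}$ and $x_{\{\phi(u),\phi(v)\}}$ over the vertices $u$ and edges $uv$ assigned to $t$. From the leaves upward, build the gates
\[
f_t(\phi)=M_t(\phi)\prod_{s\text{ child of }t}\ \ \sum_{\substack{\psi\in\Phi_s\\ \psi=\phi\text{ on }B_s\cap B_t}}f_s(\psi),
\]
and output the sum of the gates at the root. The output expands into one term $\prod_tM_t(\phi_t)$ for each family of maps $\phi_t\in\Phi_t$ that agree on adjacent bags. The bags containing a vertex are connected and every edge lies in a bag, so these families correspond bijectively to the homomorphisms from $G$ to $H$. Hence the output is $\ghom_G[H]$.

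To form the inner sums, sort $\Phi_s$ by restriction to $B_s\cap B_t$ and build one sum for each group. Each $\phi$ finds its sum by binary search, and uses $0$ if there is none. The total time is $\otilde(m^d)$. Setting all variables to $1$ gives $\hom(G,H)$, and the last assertion follows from~\eqref{eq:compare}.
\end{proof}

\subsection{Counting paths and cycles}

Call an edge $uv$ of a graph $K$ an \emph{apex edge} if $K-u-v$ is a forest, possibly empty.

\begin{lemma}\label{lem:blocks}
If every block of a connected pattern $G$ has an apex edge, then $\ghw(G)\le2$.
\end{lemma}

\begin{proof}
Let $uv$ be an apex edge of a block $K$. The forest $K-u-v$ has a tree decomposition with bags of cost at most one. Adding $u,v$ to every bag gives one for $K$ with bags of cost at most two. To join these decompositions, create a bag $\{c\}$ for each cut vertex $c$, and link it to one bag containing $c$ in each block through $c$.
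\end{proof}

\begin{lemma}\label{lem:five}
In a connected graph with at most five edges, all but at most two vertices lie on every cycle.
\end{lemma}

\begin{proof}
If there are fewer edges than vertices, there is no cycle. If the numbers are equal, there is exactly one cycle, and it contains at least three of the at most five vertices. If there are more edges than vertices, the graph is $K_4$ minus an edge, and its two vertices of degree three lie on every cycle.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $K$ be a $2$-connected graph with at most nine edges and no apex edge. Then $K$ has exactly nine edges, maximum degree three, and at least four vertices of degree three.
\end{lemma}

\begin{proof}
Let $u$ have maximum degree. Every edge of a cycle is an apex edge, so $K$ is not a cycle and $\deg u\ge3$. The graph $K-u$ is connected. If it had at most five edges, Lemma~\ref{lem:five} would give a neighbor $v$ of $u$ lying on all its cycles, and $uv$ would be an apex edge. Hence $K$ has nine edges and $\deg u=3$.

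The number of vertices of degree three is even. If it were two, $K$ would have eight vertices. Then $K-u$, with seven vertices and six edges, would be a tree, and any edge at $u$ would be an apex edge.
\end{proof}

\thmpaths*

\begin{proof}
Let $F$ be a quotient of one of these patterns. Some walk of at most nine steps traverses all edges of $F$. Suppose that a block of $F$ has no apex edge. It is not a bridge, so by Lemma~\ref{lem:apex} it has nine edges and at least four vertices of odd degree. The block is therefore all of $F$, and the walk uses each edge exactly once. But then only the two ends of the walk can have odd degree, a contradiction.

So $\ghw(F)\le2$ by Lemma~\ref{lem:blocks}, and the result follows from~\eqref{eq:spasm} and Theorem~\ref{thm:width}.
\end{proof}

\begin{remark}\label{rem:space}
The same time bound can be met in $O(n)$ space. Give each vertex $a$ of $F$ an array $w_a$ indexed by $V(H)$, initially all ones, and give a homomorphism $\phi$ the weight $\prod_aw_a(\phi(a))$. A leaf $a$ with neighbor $b$ can be deleted after multiplying each $w_b(y)$ by $\sum_{x\in N(y)}w_a(x)$. For a forest, this computes the total weight in $\otilde(m)$ time, split by the image of one prescribed vertex if desired.

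Now take a block $K$ and a vertex $r$ of $K$ such that $K-r$ meets no other block, and let $uv$ be an apex edge of $K$. For each of the $2m$ images of $(u,v)$, evaluate the forest $K-u-v$ on copies of the arrays in which the entries violating an edge to $u$ or $v$ are set to zero. Multiply by the weights of the images of $u$ and $v$, and accumulate the results in an array indexed by the image of $r$. Replace $w_r$ by this array and delete $K-r$. This preserves the total weight. When one vertex remains, its entries sum to $\hom(F,H)$.
\end{remark}

\section{Arbitrary patterns}\label{sec:all}

The proofs above used the shape of the pattern only to find one edge. With a little more work, that can be done for any pattern, with two exceptions that we count directly.

\thmall*

\begin{proof}
Homomorphism counts multiply over components. By~\eqref{eq:spasm}, it is enough to compute $\hom(F,H)$ within the stated bounds for every connected pattern $F$ with the stated number of edges.

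\emph{Part 1.} We find an edge $uv$ such that Lemma~\ref{lem:six} applies to every component of $F-u-v$. Then $\cd(F)\le3$. If $F$ is a tree, take any edge at a centroid. If some edge has $\deg u+\deg v\ge6$, take that edge, which leaves at most six edges.

Otherwise $F$ has at most eleven vertices, and as it is not a star, every vertex has a neighbor of degree at least two. So all degrees are at most three. The vertices of degree three are pairwise nonadjacent, so there are at most three of them. Deleting leaves repeatedly gives a connected graph that contains all cycles of $F$ and has all degrees two or three. By parity it has zero or two vertices of degree three. It is thus a cycle, or three internally disjoint paths with common ends, or two disjoint cycles joined by a path.

In the first two cases some vertex lies on all cycles, and any edge at that vertex leaves a forest on at most nine vertices. In the third, let $uv$ be an edge of the joining path. It is a bridge of $F$ with at least three edges on each side, hence at most seven on each side. Deleting $u$ and $v$ removes an edge from each side.

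\emph{Part 2.} By Theorem~\ref{thm:width} and Lemmas~\ref{lem:blocks} and~\ref{lem:apex}, we may assume that $F$ is $2$-connected, has nine edges and no apex edge, and has four or six vertices of degree three, all other degrees being two.

Suppose there are four, so that $F$ has seven vertices. For each $u$ of degree three, $F-u$ is connected with six vertices and six edges, and has a unique cycle $Z_u$. There is no apex edge, so $Z_u$ avoids $N(u)$ and is a triangle. Fix such a $u$. By connectivity, $Z_u$ contains a vertex $u'$ of degree three, and then $Z_u$ and $Z_{u'}$ are disjoint triangles. The seventh vertex is not a cut vertex, so an edge $ab$ joins the triangles. Now $a$ has degree three and $b\in Z_a$, a contradiction.

Hence $F$ is cubic on six vertices. Its complement is $C_6$ or two triangles, so $F$ is the prism or $K_{3,3}$. The prism has triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$. The path of bags
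\[
\{a_1,b_1,a_2,a_3\},\quad\{a_2,a_3,b_1,b_2\},\quad\{b_1,b_2,a_3,b_3\}
\]
shows that it has $\ghw\le2$.

All proper quotients of $K_{3,3}$ are now handled, so by~\eqref{eq:spasm} it suffices to count the copies of $K_{3,3}$. Order $V(H)$ by nondecreasing degree. For a set $T$ of three vertices, let $c(T)$ be the number of common neighbors of $T$ that precede the last vertex of $T$. Classifying copies by the side that contains their last vertex shows that there are $\sum_T\binom{c(T)}{3}$ copies. To find the nonzero values $c(T)$, list all tuples $(b,t,\{x,y\})$ with $t,x,y\in N(b)$ distinct and $b,x,y$ preceding $t$, and sort them by $\{t,x,y\}$. At most $2m/\deg b$ vertices follow $b$ in the order, so the number of tuples is at most
\[
\sum_b\frac{2m}{\deg b}\,(\deg b)^2=4m^2.\qedhere
\]
\end{proof}

\end{document}
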